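\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Minimum Off-Current of a Ballistic Nanotube Transistor and a Design That Reaches It}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leakage restricts the drain voltage at which a short carbon nanotube field-effect transistor (CNFET) can be switched off. We determine the smallest Off-current of a ballistic two-band CNFET over all electrostatic potentials. For length $L$, bandgap $E_{\rm g}$ and drain voltage $V$, it is governed by a factor $e^{-s}$, where $s(qV+kTs)=\pi E_{\rm g}^2L/4\hbar v$. No choice of gates or doping does better. An asymmetric design with graded gate coupling reaches this limit to within a bounded factor, which tends to one for long tubes. The same device has no threshold in its output characteristic, and it can be operated as either n- or p-type.
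\end{abstract}

\maketitle

Thin gate oxides sharpen the turn-on of carbon nanotube field-effect transistors (CNFETs), but they also let minority carriers tunnel in from the drain~\cite{Rado}. Heinze, Tersoff and Avouris showed that a weak field at the drain suppresses this leakage~\cite{HTA}. For a 0.6~eV bandgap and a drain voltage of 0.7~V, their asymmetric device raised the On/Off ratio from $10^2$ to above $10^4$, at the price of a threshold in the output characteristic. Later designs use a second gate~\cite{Pourfath,Lin05}, a gate tied to the drain~\cite{Qiu}, or tailored doped extensions~\cite{Lin23,Chiu}. Each was assessed by simulating or measuring a particular family of structures. To our knowledge, neither the best possible performance nor the potential that gives it has been established.

Here we solve the optimization over all potentials, up to an explicit bounded factor. The key is that a nanotube (NT) of given length has a fixed total of $-\ln{\cal T}$, integrated over energy, where ${\cal T}$ is the transmission. Electrostatics can only move this total from one energy to another. Distributing it to match the Fermi functions gives both a limit on every design and a design that meets the limit.

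The identity behind this is the first trace formula of Zakharov and Shabat~\cite{ZS}. Using such a logarithmic integral as a design limit follows Bode and Fano~\cite{Fano}. Shaping a spectrum through a local sweep rate is familiar from chirped Bragg gratings~\cite{Poladian}, and length bounds based on transmission spectra appear in Ref.~\cite{Limits}. What we add is the minimum of the current at finite bias and temperature, the profile that attains it, and a proof that it does so in the full wave equation.

As in Ref.~\cite{HTA}, transport is ballistic and the potential is uniform around the circumference. We keep the lowest pair of subbands~\cite{Mintmire}, with edges $U(x)\pm\Delta$, where $\Delta=E_{\rm g}/2$. The right- and left-moving amplitudes obey
\begin{equation}
\begin{aligned}
\hbar v\,A'&=i[(E-U)A-\Delta B],\\
\hbar v\,B'&=i[\Delta A-(E-U)B]
\end{aligned}
\label{dirac}
\end{equation}
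for $0<x<L$. The length $L$ includes any Schottky barriers and doped extensions. The metal leads absorb outgoing waves without reflection~\cite{Tworzydlo}; reflecting contacts are treated below. With the source Fermi level at zero, drain voltage $V>0$, elementary charge $q$ and Fermi function $f$,
\begin{equation}
I=\frac{4q}{h}\int{\cal T}\,w\,dE,\qquad w=f(E)-f(E+qV).
\label{landauer}
\end{equation}
We treat both the exact ${\cal T}$ of Eq.~(\ref{dirac}) and the semiclassical model used in Refs.~\cite{Rado,HTA}, which we take to be ${\cal T}=e^{-S}$ with
\begin{equation}
S(E)=\frac{2}{\hbar v}\int_0^L\sqrt{[\Delta^2-(E-U)^2]_+}\;dx .
\label{action}
\end{equation}
Here $[t]_+=\max(t,0)$.

Let $\Lambda=\pi\Delta^2/\hbar v$, and define $s>0$ by
\begin{equation}
s\,(qV+kTs)=\Lambda L .
\label{s}
\end{equation}
Put $u=kTs$, $D=qV+2u$, and
\begin{equation}
I_0=\frac{4q}{h}\,\bigl(1-e^{-qV/kT}\bigr)\,D\,e^{-s}.
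\end{equation}
Our first result is that, in either model, \emph{every} bounded potential $U(x)$ gives
\begin{equation}
I\ \ge\ I_0\,\exp\!\left(-\frac{\pi^2kT}{3D}\right).
\label{lower}
\end{equation}
This includes self-consistent potentials, for any doping and any number of gates.

The second result concerns one specific profile. With $x_1=us/2\Lambda$, it is
\begin{equation}
U_*=\begin{cases}
u-u\sqrt{x/x_1}, & x<x_1,\\
-(\Lambda/s)(x-x_1), & x_1\le x\le L-x_1,\\
-qV-u+u\sqrt{(L-x)/x_1}, & x>L-x_1.
\end{cases}
\label{profile}
\end{equation}
The field is uniform where the midgap lies between the two Fermi levels, and it grows toward both ends. For this profile
\begin{equation}
I\ \le\ I_0\left[C\left(1+\frac XD\right)+\frac{2kT}{D}\right].
\label{upper}
\end{equation}
The constant is $C=1$ in the semiclassical model and $C=4K^2$ in the exact one. In terms of $b=\Delta/kT$,
\begin{equation}
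K^2=\max\Bigl\{e^2,\ 1+\tfrac{10}{3}\sqrt{b/\pi}\Bigr\},\quad
X=\frac{b\Delta}{4}\,\frac{e^z-1}{z},
\end{equation}
with $z=2b/3\pi$ for $qV\ge\Delta$ and $z=4b/3\pi$ otherwise.

For $qV\ge\Delta$, the two bounds therefore differ by at most a factor depending on $\Delta/kT$ alone, at all lengths and voltages. We also show that the minimum current divided by $I_0$ tends to one as $L\to\infty$. The optimal leakage thus falls as $\ln I\simeq-\sqrt{\Lambda L/kT}$.

\begin{table}[b]
\caption{\label{tab}Values of Eqs.~(\ref{lower}) and (\ref{upper}) for $E_{\rm g}=0.6$~eV, $\hbar v=0.63$~eV\,nm, $V=0.7$~V and 300~K. Here $X=3.8$~eV and $4K^2=29.6$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$L$ & $s$ & any $U$, & \multicolumn{2}{c}{$U_*$, at most}\\
(nm) & & at least & semiclassical & exact\\
\hline
20 & 9.5 & 12 nA & 59 nA & 1.8 $\mu$A\\
40 & 16.1 & 23 pA & 86 pA & 2.6 nA\\
60 & 21.5 & 0.12 pA & 0.42 pA & 13 pA\\
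80 & 26.1 & 1.3 fA & 4.2 fA & 0.13 pA
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} gives numbers for the NT and bias of Ref.~\cite{HTA}. A device with a weak drain field has a leakage floor that no increase in length removes. Suppose the NT is uncharged, the contacts are at midgap, and no electrode is biased above the drain. The maximum principle then gives $U\ge-qV$. Holes with $E<-qV-\Delta$ meet no barrier, and semiclassically they carry $(4q/h)kTe^{-b}\approx36$~pA. In the same model, $U_*$ lies a factor of 80 below this floor at 60~nm and nearly four decades below it at 80~nm. A separately biased second gate can also go below the floor~\cite{Pourfath}. However, for $L\ge40$~nm no design can improve on $U_*$ by even a factor of four in this model.

The limit~(\ref{lower}) follows from the sum rule
\begin{equation}
\int_{-\infty}^{\infty}-\ln{\cal T}(E)\,dE=\Lambda L ,
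\label{sum}
\end{equation}
whose right side does not involve $U$. In the semiclassical model, one simply integrates the semicircle in Eq.~(\ref{action}) over $E$.

For the exact transmission we recall the proof, setting $\hbar v=1$. Take the solution with $A(L)=1$ and $B(L)=0$, so that ${\cal T}=|A(0)|^{-2}$ at real $E$. For ${\rm Im}\,E\ge0$,
\[
(|A|^2-|B|^2)'=-2\,{\rm Im}E\,(|A|^2+|B|^2)\le0 .
\]
Hence $A$ never vanishes, and $\Gamma=B/A$ satisfies $|\Gamma|<1$. The function $F(E)=i\Delta\int_0^L\Gamma\,dx$ is therefore bounded and analytic in the upper half plane. Since $A'/A=i(E-U)-i\Delta\Gamma$, we have $2\,{\rm Re}F=-\ln{\cal T}\ge0$ on the real axis.

Integrating $\Gamma'=i\Delta(1+\Gamma^2)-2i(E-U)\Gamma$ gives
\[
\Gamma(x)=-i\Delta\int_x^L e^{2i\int_x^{x'}(E-U)}\,[1+\Gamma^2(x')]\,dx' .
\]
At $E=i\kappa$ this shows first that $|\Gamma|\le\Delta/\kappa$, and then that $\kappa\Gamma(x)\to-i\Delta/2$ as $\kappa\to\infty$ for each $x<L$. Thus $\kappa F(i\kappa)\to\Delta^2L/2$. Poisson's formula reads
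\[
\kappa\,{\rm Re}F(i\kappa)=\frac1\pi\int\frac{\kappa^2}{E^2+\kappa^2}\,{\rm Re}F(E)\,dE ,
\]
and monotone convergence yields Eq.~(\ref{sum}).

Now let $d(E)=[E]_++[-qV-E]_+$ be the distance from the bias window. The Fermi factor can be written as
\begin{equation}
w=\frac{(1-e^{-qV/kT})\,e^{-d(E)/kT}}{(1+e^{-|E|/kT})(1+e^{-|E+qV|/kT})} .
\label{w}
\end{equation}
Consider the interval $J=[-qV-u,\,u]$, of length $D$. Jensen's inequality gives
\[
\int_J{\cal T}w\,dE\ \ge\ D\exp\Bigl[\frac1D\int_J\ln({\cal T}w)\,dE\Bigr].
\]
Because ${\cal T}\le1$, Eq.~(\ref{sum}) implies $\int_J\ln{\cal T}\,dE\ge-\Lambda L$. Also $\int_J(d/kT)\,dE=kTs^2$, and the logarithm of each factor in the denominator of Eq.~(\ref{w}) integrates to at most $\pi^2kT/6$. Finally $\Lambda L+kTs^2=sD$ by Eq.~(\ref{s}). Together these prove Eq.~(\ref{lower}).

The same argument suggests the design. Ideally ${\cal T}w$ is constant on $J$ and none of the total $\Lambda L$ is spent outside it. This means that $-\ln{\cal T}$ should follow the trapezoid
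\[
g(E)=[\,s-d(E)/kT\,]_+ ,
\]
whose area is $\Lambda L$. We therefore give each value of the potential a length of tube proportional to $g$, setting $dx=-g(U)\,dU/\Lambda$. Integration gives Eq.~(\ref{profile}). With $y=(E-U)/\Delta$, the action becomes
\begin{equation}
S(E)=\int_{-1}^1g(E-\Delta y)\,\rho(y)\,dy,\quad\rho=\frac2\pi\sqrt{1-y^2}.
\label{conv}
\end{equation}

This smoothing costs only a bounded amount, at the two upper corners of the trapezoid. Define $\phi(t)=\int_{-1}^1[\,y-|t|\,]_+\,\rho(y)\,dy$. Inserting $g\ge s-d/kT$ into Eq.~(\ref{conv}) gives
\begin{equation}
\begin{aligned}
&S(E)+d(E)/kT\ge s-Z(E),\\
&Z(E)=b\,\phi(E/\Delta)+b\,\phi\bigl((E+qV)/\Delta\bigr).
\end{aligned}
\label{Z}
\end{equation}
The function $\phi$ is convex in $|t|$ and vanishes for $|t|\ge1$, so $\phi(t)\le\phi(0)[1-|t|]_+$. Moreover $\phi(0)=2/3\pi$ and $\int\phi\,dt=1/8$. Hence $0\le Z\le z$ and $\int Z\,dE=b\Delta/4$. Convexity gives $e^Z\le1+Z(e^z-1)/z$, and so $\int_Je^Z\,dE\le D+X$.

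If ${\cal T}\le Ce^{-S}$ on $J$, these energies therefore contribute at most $I_0C(1+X/D)$ to the current. Outside $J$, the bound ${\cal T}\le1$ leaves at most $2kT\,I_0/D$. This proves Eq.~(\ref{upper}) in the semiclassical model. For the exact model it remains to show that
\begin{equation}
{\cal T}(E)\le4K^2e^{-S(E)}\qquad(E\in J).
\label{wkb}
\end{equation}
Such a bound cannot be taken for granted, since resonances can make ${\cal T}$ much larger than $e^{-S}$ in other potentials.

The variables $p=(A+B)/\sqrt2$ and $r=i(A-B)/\sqrt2$ obey the real equations
\begin{equation}
\hbar v\,p'=\Delta(1+y)\,r,\qquad\hbar v\,r'=\Delta(1-y)\,p .
\label{real}
\end{equation}
We write $\psi=(p,r)$. The transfer matrix has unit determinant and singular values $e^{\pm\theta}$, and ${\cal T}={\rm sech}^2\theta\le4e^{-2\theta}$.

Where $y>1$ and $y$ is nondecreasing, we use a monotonicity argument of Sonin's type. For any real solution,
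\begin{equation}
Q=r^2+c^4p^2,\qquad c=\Bigl(\frac{y-1}{y+1}\Bigr)^{1/4},
\end{equation}
satisfies $Q'=(c^4)'p^2\ge0$. Since $c^4|\psi|^2\le Q\le|\psi|^2$, such a stretch of tube, entered at the value $y$, has
\begin{equation}
e^{-2\theta}\ge\frac{y-1}{y+1},\qquad{\cal T}\ge1-\frac1{y^2}.
\label{sonin}
\end{equation}

For $U_*$ we may use $y$ itself as the coordinate. With primes now denoting $d/dy$,
\[
p'=m(1+y)r,\quad r'=m(1-y)p,\quad m=\frac{g(E-\Delta y)}{\pi}.
\]
We regard this as a system on the whole line. The coefficient $m$ is concave on its support $[-Y_-,Y_+]$, which contains zero, and $|m'|\le b/\pi$. We first construct a real solution $\chi_+$ such that
\begin{equation}
pr\le-\tfrac12\ \text{ at }y=1,\qquad|\chi_+(\infty)|^2\le K .
\label{chi}
\end{equation}

Let $\delta=Y_+-1$. If $\delta\le\sqrt{\pi/b}$, take $\chi_+(1)=(1,-1)/\sqrt2$. We have $(|\chi_+|^2)'=4mpr\le2m|\chi_+|^2$ and $m\le(b/\pi)[Y_+-y]_+$. The squared norm therefore grows by at most $\exp(b[\delta]_+^2/\pi)\le e$, which proves Eq.~(\ref{chi}) in this case.

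Otherwise put $y_1=1+3\delta/5$, $P=cp$ and $R=r/c$. On $(1,y_1]$,
\begin{gather*}
P'=\omega(R+\eta P),\qquad R'=-\omega(P+\eta R),\\
\omega=m\sqrt{y^2-1},\qquad\eta=\frac1{2m(y^2-1)^{3/2}} .
\end{gather*}
Concavity gives $m'/m\ge-1/(Y_+-y)$, so on this interval
\[
-\frac{\eta'}{\eta}=\frac{m'}m+\frac{3y}{y^2-1}\ge\frac3{2(y-1)}-\frac1{Y_+-y}\ge0 .
\]
Thus $\eta$ decreases from $+\infty$. Let $y_0$ be the first point where $\eta=1$, or let $y_0=y_1$ if there is none. Define $\chi_+$ by $(P,R)=(1,-1)/\sqrt2$ at $y_0$.

On $(1,y_0)$ we have $\eta\ge1$, so
\[
(R^2-P^2)'=-4\omega PR-2\omega\eta(P^2+R^2)\le0 .
\]
Hence $R^2\ge P^2$ there, and $(PR)'=\omega(R^2-P^2)\ge0$. Since $pr=PR$, the first condition in Eq.~(\ref{chi}) follows.

For the second condition, let $\psi$ be any real solution and set
\[
N=\frac{P^2+R^2+2\eta PR}{1+\eta}\le P^2+R^2 .
\]
Differentiation gives $N'=-\eta'(P-R)^2/(1+\eta)^2\ge0$, and $N=(P+R)^2/2$ where $\eta=1$. Consequently
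\[
\tfrac12(P+R)^2\big|_{y_0}\le(P^2+R^2)\big|_{y_1}=\frac{Q(y_1)}{c^2(y_1)}\le K|\psi(\infty)|^2 .
\]
The first inequality is immediate if $y_0=y_1$. The last uses $Q'\ge0$ and $c^{-4}(y_1)=1+10/(3\delta)\le K^2$. The left side is the square of the Wronskian of $\chi_+$ and $\psi$, which is independent of $y$. Choosing $\psi(\infty)$ as a unit vector perpendicular to $\chi_+(\infty)$ completes the proof of Eq.~(\ref{chi}).

The substitution $(p,r)(y)\to(r,-p)(-y)$ preserves the system, with $m(y)$ replaced by $m(-y)$. There is therefore also a real solution $\chi_-$ with $pr\ge1/2$ at $y=-1$ and $|\chi_-(-\infty)|^2\le K$. Inside the gap,
\[
(pr)'=m[(1+y)r^2+(1-y)p^2]\ge2m\sqrt{1-y^2}\;pr ,
\]
so $\chi_-$ has $pr\ge e^S/2$ at $y=1$. Evaluating the Wronskian of $\chi_-$ and $\chi_+$ at that point gives
\[
(p_-r_+-r_-p_+)^2\ge-4(p_-r_-)(p_+r_+)\ge e^S .
\]
At $y=\infty$ the same quantity is at most $|\chi_-|^2|\chi_+|^2\le K^2e^{2\theta}$. Thus $e^{-2\theta}\le K^2e^{-S}$, which proves Eq.~(\ref{wkb}) and hence Eq.~(\ref{upper}).

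For long tubes the remaining factor disappears. Fix $n>1$ and let $L\to\infty$, so that $s\to\infty$ and $D\sim2kTs$. Set aside the energies of $J$ that lie within $n\Delta$ of $0$ or $-qV$, or that have $g(E)<\sqrt s$. They occupy a width $o(D)$, so by Eqs.~(\ref{Z}) and (\ref{wkb}) they carry a current $o(I_0)$.

At all other energies of $J$, $m=m(0)(1+\epsilon y)$ on $|y|\le n$, with $m(0)\to\infty$ and $\epsilon\to0$. In particular $S=g(E)$. Here we use the standard asymptotic result for two simple turning points and analytic coefficients: the transmission between the WKB waves on the two sides is $e^{-S}[1+o(1)]$~\cite{Fedoryuk,Reijnders}. Returning to $(p,r)$ at $y=\pm n$ changes $\theta$ by $O(1/n)$. So do the regions $|y|>n$, by Eq.~(\ref{sonin}) and its mirror image. Therefore $\limsup I/I_0\le1+O(1/n)$. Letting $n\to\infty$ and using Eq.~(\ref{lower}) gives $I/I_0\to1$. This shows that even the prefactor of the limit is exact within the model, although for very long tubes $u$ exceeds the range in which two bands describe a real NT.

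The graded ends are essential to this result. Semiclassically, a uniform field with total drop $\delta U$ has $S\le\Lambda L/\delta U$ at every energy. To block thermionic emission to the level $e^{-s'}$, it also needs $\delta U\ge qV+2kTs'-2\Delta$, up to prefactors in the current. For large $s'$ it therefore requires twice the length given by Eq.~(\ref{s}).

The profile $U_*$ can be produced by two electrodes. Let the NT run through a thin dielectric film, with the gate on one side and a field plate on the other. At position $x$, its distances from the gate and the plate are in the ratio $(1-\alpha):\alpha$, where
\[
\alpha(x)=\frac{U_*(x)+qV+u}{D}
\]
is evaluated at the design voltage. The gate is thus close to the tube at the source end, and the plate is close to it at the drain end. In the limit of a thin film, and neglecting charge on the NT as in Ref.~\cite{HTA},
\[
U=\alpha U_{\rm g}+(1-\alpha)U_{\rm p}.
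\]
The plate follows the drain with a fixed offset, $U_{\rm p}=-qV-u$, supplied by a bias or a work function difference. Setting $U_{\rm g}=u$ then gives the Off-state $U_*$. Equation~(\ref{dirac}) has electron-hole symmetry, so reversing the gate voltage, drain voltage and offset turns the same structure into a p-type transistor with identical currents.

The On-state is obtained at $U_{\rm g}=-u$. The potential is then $U=-u-qV(1-\alpha)$, which is nonincreasing for every $V\ge0$. Equation~(\ref{sonin}) applies to the whole tube and gives
\begin{equation}
I\ge\frac{4q}h\int_{\Delta-u}^\infty\left[1-\frac{\Delta^2}{(E+u)^2}\right]w\,dE .
\label{on}
\end{equation}
The bracket increases with $E$. The right side is therefore concave in $V$, and it vanishes at $V=0$.

To evaluate it for $u>\Delta$, integrate the source term by parts and apply Jensen's inequality to the convex primitive of the bracket. That term is then at least $(u-\Delta)^2/u$, while the drain term is at most $kTe^{-(qV+\Delta-u)/kT}$. At 0.7~V the On-current exceeds 18~$\mu$A for $L=60$~nm and 32~$\mu$A for $L=80$~nm. With Table~\ref{tab}, the On/Off ratios in the exact model exceed $10^6$ and $2\times10^8$, for gate swings of 1.11 and 1.35~V. By concavity, the 60~nm device has $I/V>25~\mu$S at all lower drain voltages. The threshold near $E_{\rm g}/2q$ found in Ref.~\cite{HTA} is absent, as it is for a suitably biased second gate~\cite{Pourfath}.

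Real contacts change these bounds by controlled factors. Norms of transfer matrices are submultiplicative, so adding an element with parameter $\theta_c$ multiplies ${\cal T}$ by a factor between $e^{-2\theta_c}$ and $e^{2\theta_c}$. A contact with reflection amplitude of modulus $\beta$ has $e^{2\theta_c}=(1+\beta)/(1-\beta)$, which can be large for weakly coupled side contacts. By Eq.~(\ref{real}), an added Schottky region of length $\ell$ has $\theta_c\le\Delta\ell/\hbar v$, whatever its height or shape. For the NT of Table~\ref{tab}, the factor per contact is at most 2.6 for $\ell=1$~nm and 6.8 for $\ell=2$~nm.

The limit applies equally to ohmic contacts, since the band lineup does not enter Eq.~(\ref{lower}). It is most severe for the small-bandgap tubes that favor such contacts~\cite{Javey}, because $\Lambda\propto E_{\rm g}^2$. Consider $E_{\rm g}=0.3$~eV and $|V|=0.2$~V, as in Ref.~\cite{HTA}, with $L=80$~nm. Every potential then passes at least 36~pA. The profile $U_*$ passes at most 60~pA semiclassically, and at most 1.7~nA in the exact model.

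These results have the limitations of the model. Higher subbands only add current and leave Eq.~(\ref{lower}) intact, but they are not included in Eq.~(\ref{upper}). Phonon-assisted tunneling~\cite{Koswatta} and thermal generation are omitted, and they may dominate at the smallest currents in Table~\ref{tab}. The electrode construction assumes ideal gate control, and we claim no improvement in subthreshold slope. Within ballistic two-band transport, however, the trade-off is now fixed. For a required leakage exponent $s$, the usable drain voltage is $qV=\pi E_{\rm g}^2L/(4\hbar vs)-kTs$, and further electrostatic engineering can gain at most a bounded factor in current.

\end{document}
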